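\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}
\title{The Capacity of the FCFS Covert Queueing Channel\\ with Background Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two users of a first-come-first-served (FCFS) scheduler can communicate through the delays they cause each other. Ghassami and Kiyavash gave a formula for the capacity of this channel when a third user sends Bernoulli traffic of rate $r$, assuming a backlogged queue and bounded gaps between the decoder's packets. We show that this formula can be exceeded within the same model. We determine the backlogged capacity for every $r$ and any number of background users, with no bound on the gaps, and with feedback and adaptive probing allowed. With three users it is $0.2068$ bits per slot at $r=1/2$. As $r\to1$ it is asymptotic to $1-r$ bits per slot, while the earlier formula gives less than $0.69(1-r)$. We then remove the backlog assumption when the background rate is at most $1/10$, for any number of users, and when a single background user has rate close to $1$.
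\end{abstract}

\section{Introduction}

Users who are isolated from one another by software often still share a packet queue. One of them, the encoder, can modulate the length of this queue. Another, the decoder, can measure the length by sending probe packets and timing them. The result is a covert queueing channel (CQC). In practice other users feed the same queue, and a designer needs to know how much protection their traffic gives.

Ghassami and Kiyavash \cite{GK} studied this question for a slotted FCFS scheduler. Without background traffic they found the capacity to be $0.8114$ bits per slot. Their general result \cite[Theorem~2]{GK} adds a Bernoulli user of rate $r$. It assumes that the queue is kept long enough for the decoder to count the arrivals between probes, and that probe spacings are at most some $\tau_{\max}$. It states that time sharing between two \emph{consecutive} spacings $\tau$ and $\tau+1$ achieves capacity. The converse rests on a concavity lemma whose verification is left to numerical computation.

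That lemma is false (Appendix~\ref{app:concave}), and consecutive spacings are not always optimal. When the background is heavy, the covert users can afford few packets. Spreading these packets evenly lets a large amount of noise accumulate between probes. It is better to spend them in a dense burst and then let the queue drain. Our results are as follows.
\begin{itemize}
\item Theorem~\ref{thm:b} gives the backlogged capacity for every rate and any number of background users. It needs no $\tau_{\max}$, and its converse covers feedback and adaptive probing.
\item Theorem~\ref{thm:three} shows that this capacity is strictly larger than the formula of \cite{GK} at $r=1/2$, where we find it in closed form, and for all $r\ge0.99$. As $r\to1$, it approaches one bit for each slot left unused by the background.
\item Theorem~\ref{thm:u} shows that the formula of Theorem~\ref{thm:b} is the capacity under stability alone, both for $r\le1/10$ and for one background user with $r$ close to $1$. This needs a different converse. An empty queue absorbs noise, and a short queue lets the encoder observe noise and cancel it before the next probe.
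\end{itemize}
We have not been able to remove the backlog assumption at the remaining rates.

Section~\ref{sec:rel} discusses earlier work and Section~\ref{sec:sys} sets up the model. Sections~\ref{sec:b}, \ref{sec:three} and \ref{sec:u} prove the three theorems, and Section~\ref{sec:con} concludes. Auxiliary proofs and computations are in the appendices.

\section{Related Works}\label{sec:rel}

The two-user FCFS channel was solved in \cite{GGK} and extended in \cite{GK}, which is the closest work to ours. We take from it the model, the function $\tilde I$ below, and the idea of time sharing between probe spacings. Round robin schedulers are treated in \cite{GYK}, and leakage from a user who does not cooperate in \cite{GongK}. Hiding the presence of jobs from a warden is a different problem, studied in \cite{JNT,SYR}.

In the timing channel of Anantharam and Verd\'u \cite{AV}, the receiver sees the sender's own packets. Feedback can increase the capacity of such queues \cite{AT,ST}, so its effect in our setting has to be examined.

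The burst regime is an instance of capacity per unit cost \cite{Verdu}. The cost of a probe plays the part of the processing energy that makes bursty wireless transmission optimal \cite{YZM}. Our upper bounds use the standard dual bound on mutual information \cite{CK} and a weighted form of Shtarkov's sum \cite{Sht}. Adding a potential function to a dual bound is a known method for finite-state channels; see \cite{HSPKS}.

\section{System Description}\label{sec:sys}

A work-conserving FCFS scheduler serves one packet per slot. It is shared by an encoder $U_e$, a decoder $U_d$, and $K$ background users. Each user sends at most one packet per slot. Simultaneous arrivals are ordered by a fixed priority, with $U_d$ first. The background users send independent Bernoulli streams of total rate $r<1$. The three-user model of \cite{GK} is the case $K=1$.

Logarithms are natural unless bits are mentioned, and $h$ is the binary entropy function. We use the following notation.
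\begin{itemize}
\item $\Delta_t,B_t,Z_t$: the numbers of packets sent in slot $t$ by $U_e$, by $U_d$, and by the background.
\item $N_k$: a variable distributed as $Z_1+\dots+Z_k$.
\item $L_t$: the indicator that the scheduler is idle in slot $t$.
\item $Q_t$: the queue length before the arrivals of slot $t$, with $Q_1=0$.
\item $A_i$: the slot in which the $i$-th probe is sent.
\end{itemize}
The queue evolves as
\begin{equation}\label{eq:queue}
Q_{t+1}=Q_t+B_t+\Delta_t+Z_t+L_t-1 .
\end{equation}
A probe sent in slot $t$ leaves at the end of slot $t+Q_t$, so it reveals $Q_t$.

\begin{definition}
In an $(n,M,\epsilon)$-code, a message $W$ is uniform on $M$ values and the covert users send in slots $1,\dots,n$. The bit $\Delta_t$ is a function of $W$ and of the departures of $U_e$'s packets before slot $t$. The bit $B_t$ is a function of the departures of probes before slot $t$. From the departure times of all probes, $U_d$ recovers $W$ with error probability at most $\epsilon$.
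\end{definition}

Fixed codebooks and fixed probe streams are special cases.

\begin{definition}
A sequence of codes with $n\to\infty$ is \emph{stable} if $\E Q_{n+1}=o(n)$. It is \emph{backlogged} if it is stable and, with probability tending to one, $A_{i+1}-A_i\le Q_{A_i}+1$ for all consecutive probes.
\end{definition}

The last inequality is the buffering condition of \cite[Section~III]{GK}. Stability means that the message is received in $n+o(n)$ slots on average. Summing \eqref{eq:queue} gives
\begin{equation}\label{eq:budget}
\E\sum_{t=1}^n(B_t+\Delta_t+L_t)=(1-r)n+\E Q_{n+1},
\end{equation}
so the total packet rate of a stable sequence is asymptotically at most one, as required in \cite{GK}.

\begin{definition}
The capacity $C$ is the supremum of $\liminf(\ln M)/n$ over stable sequences with $\epsilon\to0$. The backlogged capacity $C_b\le C$ is the same supremum over backlogged sequences.
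\end{definition}

An \emph{interval of type $(Q,k)$} consists of the $k$ slots from a probe that finds $Q$ packets up to, but not including, the next probe. The message and the history before the interval determine the encoder's \emph{strategy} $U$. This is the rule by which it acts in the interval, given the departures of the packets it sends there. For a given type, $U$ is independent of the background arrivals in the interval.

Let $X$ and $N$ count the encoder and background packets in the interval. Let $V$ be $X$ plus the number of idle slots, so that $X\le V\le k$. By \eqref{eq:queue}, the next probe finds
\begin{equation}\label{eq:Y}
Y=V+N-j\quad\text{packets},\qquad j=k-Q-1 .
\end{equation}
We call the interval \emph{short} if $j\le1$ and \emph{long} if $j\ge2$.

\section{Backlogged Case}\label{sec:b}

A \emph{mode} is a spacing $k$ together with a law for $X$ on $\{0,\dots,k\}$. With $X$ independent of $N_k$, its \emph{load} is $(1+\E X)/k$ and its \emph{rate} is $I(X;X+N_k)/k$. Its \emph{efficiency} is the ratio of rate to load, which is the information carried per covert packet. Define
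\[
\tilde I\Big(\gamma,\frac1k\Big)=\frac1k\max_{\E X=k\gamma}I(X;X+N_k),\qquad
\Lambda_k=\max_X\frac{I(X;X+N_k)}{1+\E X},\qquad \Lambda=\sup_k\Lambda_k .
\]
We also allow the \emph{silent mode} $k=\infty$, $\gamma=0$, whose load and rate are zero. For $\ell\ge0$, let
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma(\ell)=\max\ &\alpha\tilde I\Big(\gamma_1,\frac1{k_1}\Big)+(1-\alpha)\tilde I\Big(\gamma_2,\frac1{k_2}\Big)\\
\text{s.t. }&\alpha\Big(\gamma_1+\frac1{k_1}\Big)+(1-\alpha)\Big(\gamma_2+\frac1{k_2}\Big)\le\ell,
\end{aligned}
\end{equation}
where $\alpha,\gamma_1,\gamma_2\in[0,1]$ and $k_1,k_2\in\{1,2,\dots,\infty\}$.

\begin{theorem}\label{thm:b}
For any number of background users and every $r\in[0,1)$,
\[
C_b=\Gamma(1-r).
\]
Every smaller rate is achieved without feedback, by a fixed probe stream whose spacings are bounded independently of $n$.
\end{theorem}

We need two lemmas. The first is proved in Appendix~\ref{app:Gamma}.

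\begin{lemma}\label{lem:Gamma}
The maximum in \eqref{eq:Gamma} exists. The function $\Gamma$ is concave and nondecreasing, with $\Gamma(0)=0$. Hence there are $c_*,\lambda_*\ge0$ such that $\Gamma(\ell)\le c_*+\lambda_*\ell$ for all $\ell$, with equality at $\ell=1-r$. Moreover $\Gamma(\ell)\le\Lambda\ell$, and $\Gamma(\ell)\ge\eta\ell$ whenever a mode of efficiency $\eta$ has load at least $\ell$.
\end{lemma}

\begin{lemma}\label{lem:short}
In a short interval, $I(U;Y)\le I(X;X+N_k)\le k\,\Gamma(\E[1+V]/k)$.
\end{lemma}
\begin{proof}
The first $k-1$ slots serve only old packets and the probe. None of these slots is idle, and the encoder learns nothing about the new arrivals before its last decision. Thus $X$ is a function of $U$, and $Y=(X+N-j)^+$. The claim follows from data processing and $X\le V$.
\end{proof}

\subsection{Converse}

The following reduction will also be used in Section~\ref{sec:u}.

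\begin{lemma}\label{lem:conv}
Let $c,\lambda\ge0$, and let $b$ be a bounded function on the nonnegative integers. If
\begin{equation}\label{eq:star}
I(U;Y)-\lambda\E[1+V]+\E b(Y)-b(Q)\le ck
\end{equation}
for every type $(Q,k)$ and every law of $U$, then $C\le c+\lambda(1-r)$. If \eqref{eq:star} holds for all short intervals, then $C_b\le c+\lambda(1-r)$.
\end{lemma}
\begin{proof}
Put $O_i=Q_{A_i}$, with a dummy value if there is no $i$-th probe. The slot $A_1$ is deterministic. Until it sends probe $i+1$, the decoder sees only departures of the first $i$ probes. So $O^i=(O_1,\dots,O_i)$ determines whether there is another probe, and in which slot. In particular, the decoded message is a function of $O^n$.

Condition on a value of $O^i$ for which there is another probe. This fixes the position and the type $(O_i,k_i)$ of the interval. The conditioning involves only $W$ and earlier background arrivals, so the arrivals in the interval are still fresh and $W\to U\to O_{i+1}$ is a Markov chain. Since $O_1$ takes $O(n)$ values, the chain rule and \eqref{eq:star} give
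\[
I(W;O^n)\le O(\ln n)+\E\sum_i\big[ck_i+\lambda(1+V_i)+b(O_i)-b(O_{i+1})\big],
\]
where the sum runs over all intervals. The terms in $b$ telescope, $\sum k_i\le n$, and $\E\sum(1+V_i)\le(1-r)n+o(n)$ by \eqref{eq:budget}. Fano's inequality proves the first claim.

For a backlogged sequence, discard the observations after the first $i$ with $k_i>O_i+1$. This rule depends only on $O^i$, and it raises the error probability by $o(1)$. All retained intervals are short, so the same argument applies.
\end{proof}

By Lemmas~\ref{lem:Gamma} and \ref{lem:short}, short intervals satisfy \eqref{eq:star} with $b=0$ and $(c,\lambda)=(c_*,\lambda_*)$. Therefore $C_b\le\Gamma(1-r)$.

\subsection{Achievability}

\noindent\textbf{Choosing the modes:}
Take a maximizer in \eqref{eq:Gamma} at $\ell=1-r$. The sum $X+N_k$ can be computed from $k$ uses of the channel $\Delta\mapsto\Delta+Z$, so the largest rate of any mode is attained at spacing $1$. That mode has load at least $1$. By mixing it in, we make the average load exactly $1-r$ without lowering the rate.

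Next, replace the silent mode by the mode with $X=0$ and a large spacing $T$. Restore the load to $1-r$ by giving this mode an extra weight $O(1/T)$. We now have finitely many modes $(k_i,P_i)$ with finite spacings and weights $\alpha_i$. Their average load is $1-r$ and their average rate is at least $\Gamma(1-r)-O(1/T)$. Order them by decreasing load.

\noindent\textbf{Encoding:}
For the first $n_0=\lceil n^{2/3}\rceil$ slots, both users send in every slot. This builds a queue of at least $n_0$ packets. Phase $i$ then consists of $\lfloor\alpha_in/k_i\rfloor$ intervals of length $k_i$, and a final probe closes the last phase. Each phase has its own random codebook, with i.i.d.\ symbols of law $P_i$. To send the symbol $x$, the encoder uses the first $x$ slots of the interval. The total length is $n+o(n)$.

\noindent\textbf{Decoding:}
Consider the number of arrivals minus the number of slots, counted from the start of the first phase. At the ends of intervals, this is a sum of independent bounded variables. Its mean is concave in time, starts at $0$ and ends at $O(1)$, so the mean is bounded below by a constant. By Kolmogorov's inequality, the sum stays above $-n_0/2$ except with probability $O(n^{-1/3})$.

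Outside this exceptional event the scheduler is never idle and the backlog condition holds. The decoder then reads $X+N_{k_i}$ in every interval from \eqref{eq:Y}. By the coding theorem for discrete memoryless channels \cite{CK}, the error probability vanishes at every rate below the average rate of the modes. The expected final queue length is $O(n^{2/3})$, including the contribution of the exceptional event.

Thus the sum of the error probability, the probability of a backlog violation, and the expected final queue length divided by $n$ tends to zero on average over codebooks. It does so for some choice of codebooks. Letting $T\to\infty$ proves Theorem~\ref{thm:b}.\hfill$\square$

\section{Three-user Case}\label{sec:three}

In this section $K=1$ and $q=1-r$. The formula of \cite[Theorem~2]{GK} is \eqref{eq:Gamma} restricted to $k_1=\tau$ and $k_2=\tau+1\le\tau_{\max}$, with load exactly $q$. Let $C_{GK}$ be its supremum over $\tau_{\max}$.

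\begin{theorem}\label{thm:three}
Suppose that there is one background user.
\begin{enumerate}
\item[(a)] Let $\psi=1.46557\ldots$ be the real root of $\psi^3=\psi^2+1$. At $r=1/2$,
\[
C_{GK}<C_b=\tfrac38\ln\psi\approx0.2068\text{ bits per slot}.
\]
\item[(b)] For $r\ge0.99$, we have $C_b=q\Lambda$ and $C_{GK}<0.48\,q<0.53\,q<C_b$.
\item[(c)] As $r\to1$, $C_b/q\to\ln2$, whereas $\limsup C_{GK}/q\le\ln(1+e^{-1/2})<0.69\ln2$.
\end{enumerate}
\end{theorem}

The codes of Theorem~\ref{thm:b} have fixed codewords, a fixed probe stream, bounded spacings, and total packet rate tending to one. So in cases (a) and (b), the formula of \cite{GK} is exceeded in its own model for every sufficiently large $\tau_{\max}$.

We use the following bounds, proved in Appendix~\ref{app:dual}. Here $P_u$ and $\E_u$ denote the law of $Y$ and the expectation given $U=u$.

\begin{lemma}\label{lem:dual}
Let $a=e^{-\lambda}$ with $\lambda>0$.
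\begin{enumerate}
\item[(i)] If $R\ge0$ has total mass at most one, then $I(U;Y)\le\sum_uP(U=u)D(P_u\|R)$.
\item[(ii)] For a nonnegative cost $\kappa$ jointly distributed with $(U,Y)$,
\[
I(U;Y)-\lambda\E\kappa\le\ln\sum_y\sup_u\E_u\big[a^\kappa\mathbf 1\{Y=y\}\big].
\]
\item[(iii)] If $N_k$ is unimodal with largest probability $\mu_k$, then $\Lambda_k\le\ln(1+\sqrt{\mu_k})$.
\end{enumerate}
\end{lemma}

Taking $U=Y$ in (ii) gives, for a nonnegative integer variable $V$,
\begin{equation}\label{eq:geo}
H(V)-\lambda\E[1+V]\le\ln\frac a{1-a}.
\end{equation}
With $a=1/2$, this shows that $\Lambda\le\ln2$.

\subsection{Background rate one half}

Let $k=2$, and let $X$ equal $0$ or $2$ with probabilities $\psi^{-1}$ and $\psi^{-3}$. The output law is
\[
R=\tfrac14\big(\psi^{-1},\,2\psi^{-1},\,1,\,2\psi^{-3},\,\psi^{-3}\big).
\]
For $x=0,1,2$, the divergences $D(P_x\|R)$ are $\frac34\ln\psi$, $\ln\psi$ and $\frac94\ln\psi$. Each is at most $(1+x)\frac34\ln\psi$, with equality on the support of $X$. Hence $\Lambda_2=\frac34\ln\psi=0.2866\ldots$, and this mode attains it. Appendix~\ref{app:half} shows that $\Lambda_k\le0.285$ for every $k\ne2$. The mode has load greater than $1/2$, so Lemma~\ref{lem:Gamma} gives $C_b=\Lambda_2/2$.

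Now consider $C_{GK}$. Every $\tau\ge3$ gives at most $0.285/2$. For $\tau\in\{1,2\}$ the maximum is attained. To reach $\Lambda_2/2$, it would have to put all its weight on spacing $2$. The load constraint would then force $X=0$, which has rate zero. This proves (a).

\subsection{Heavy background traffic}

Let $P(X=x)=2^{-x-1}$ for $0\le x<k$, and $P(X=k)=2^{-k}$. Then $H(X)=(2-2^{1-k})\ln2$ and $1+\E X\le2$. Also $I(X;X+N_k)\ge H(X)-H(N_k)$ and $H(N_k)\le kh(q)$. Therefore
\begin{equation}\label{eq:low}
\Lambda_k\ge(1-2^{-k})\ln2-\tfrac k2h(q).
\end{equation}
With $k=4$, this gives $\Lambda>0.53$ for $q\le0.01$. Letting $q\to0$ and then $k\to\infty$ gives $\Lambda\to\ln2$.

Next let $k_0=\lceil1/q\rceil-1$. The law $\Bin(k_0,q)$ has its largest value at $1$, so
\[
\mu_{k_0}=k_0q\,r^{k_0-1}\le r^{1/q-2}\le e^{-1}r^{-2}.
\]
Convolution cannot increase the largest probability. By Lemma~\ref{lem:dual}(iii), for $r\ge0.99$,
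\begin{equation}\label{eq:sparse}
\Lambda_k\le\ln\Big(1+\frac1{r\sqrt e}\Big)<0.48\qquad\text{for all }k\ge1/q-1 .
\end{equation}
Modes of efficiency close to $\Lambda$ therefore have $k<1/q$, and hence load greater than $q$. Lemma~\ref{lem:Gamma} gives $C_b=q\Lambda$. In $C_{GK}$, the load constraint forces $1/(\tau+1)\le q$, so \eqref{eq:sparse} applies to both spacings. This proves (b) and (c).\hfill$\square$

\section{Unrestricted Case}\label{sec:u}

We now assume only stability. The queue may empty, and the encoder may react to background packets that arrived after the latest probe.

\begin{theorem}\label{thm:u}
The equality $C=\Gamma(1-r)$ holds in each of the following cases:
\begin{enumerate}
\item[(a)] $r\le1/10$, with any number of background users;
\item[(b)] $K=1$ and $r\ge r_0$, where $r_0<1$ is an absolute constant.
\end{enumerate}
For all $K$ and $r$, we have $\Gamma(1-r)\le C\le(1-r)\ln2$.
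\end{theorem}

Achievability follows from Theorem~\ref{thm:b}. For the general upper bound, \eqref{eq:Y} and \eqref{eq:geo} give
\[
I(U;Y)\le I(U;Y\mid N)\le H(V)\le\E[1+V]\ln2,
\]
and Lemma~\ref{lem:conv} applies.

For (a) and (b) we must control long intervals. The main observation is that an interval can serve only $j$ packets that arrive behind its probe. Both feedback and idling therefore depend only on the first few background arrivals. If these are revealed to the decoder, what remains is a degraded additive channel.

List the Bernoulli arrival variables of a long interval by slot, and by priority within a slot. Let $G$ be the initial part of this list, up to and including the $(j-1)$-th arrival. If $N\le j-2$, let $G$ be the whole list.

\begin{lemma}\label{lem:genie}
On the event $N\ge j-1$, put $N'=N-j+1$. There is a nonnegative integer $V'$, determined by $(U,G)$, such that
\[
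Y=(V'+N'-1)^+,\qquad 1+V=2+Y-N'\ge1+V' .
\]
On the event $N\le j-2$, we have $1+V\ge3+Y$.
\end{lemma}
\begin{proof}
Number the slots of the interval $1,\dots,k$. Regard an idle slot as serving a dummy packet that arrives in that slot. Then exactly one packet is served in every slot, in order of arrival.

Suppose $N\ge j-1$. By causality, $(U,G)$ determines the sequence of packets up to and including the $(j-1)$-th background packet. This sequence contains the $Q$ old packets and the probe, so its length is at least $Q+1+(j-1)=k-1$. It therefore determines the services in slots $1,\dots,k-1$. These in turn determine all $k$ decisions of the encoder.

Let $V'$ be $X$ plus the number of idle slots among the first $k-1$. It is a function of $(U,G)$, and $V'\le V$. Applying \eqref{eq:queue} to the last slot gives $Y=(V'+N-j)^+$. The other claims follow from \eqref{eq:Y}.
\end{proof}

For $N'\sim\Bin(\nu,p)$ and $Y=(V'+N'-1)^+$, define
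\[
\phi_{p,\lambda}(\nu)=\sup\big\{I(V';Y)-\lambda\E[2+Y-N']\big\},
\]
where the supremum is over finitely supported nonnegative integer variables $V'$ independent of $N'$.

Since $G$ is independent of $U$, we have $I(U;Y)\le I(U;Y\mid G)$. Suppose that, given $G$, the variable $N'$ is $\Bin(\nu,p)$, where $\nu$ depends on $G$. With $a=e^{-\lambda}$, Lemma~\ref{lem:genie} and \eqref{eq:geo} give
\begin{equation}\label{eq:genie}
I(U;Y)-\lambda\E[1+V]\le\E\big[\phi_{p,\lambda}(\nu)\mathbf 1\{N\ge j-1\}\big]+P(N\le j-2)\ln\frac{a^3}{1-a}.
\end{equation}

\subsection{Converse for light background traffic}

The two numerical facts that we need are proved in Appendix~\ref{app:light}.

\begin{lemma}\label{lem:light}
\begin{enumerate}
\item[(i)] If $r\le1/10$, then $\Gamma(\ell)\ge\min\{0.4\,\ell,\,0.35\}$ for all $\ell$.
\item[(ii)] The function $\phi=\phi_{0.1,\,0.4}$ satisfies $\phi(0)\le0.310$, $\phi(1)\le0.144$, $\phi(2)\le0.047$, and $\phi(\nu)\le0$ for $\nu\ge3$.
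\end{enumerate}
\end{lemma}

Consider a long interval. A background variable of mean $r_i\le1/10$ is the product of independent Bernoulli variables with means $10r_i$ and $1/10$. Call it \emph{active} if the first factor is $1$. The set of active variables is independent of $U$, so revealing it can only increase $I(U;Y)$. Condition on this set, and let $m$ be its size. Then \eqref{eq:genie} applies with $p=1/10$, where $\nu$ is the number of active variables after the $(j-1)$-th arrival. For $0\le i<m$,
\[
P(N\ge j-1,\ \nu=i)=\tfrac1{10}P\big(\Bin(m-i-1,\tfrac1{10})=j-2\big)\le\tfrac19\big(\tfrac{10}9\big)^iP(N=j-2).
\]
The inequality holds because the last $i+1$ active variables all vanish with probability $(9/10)^{i+1}$.

Thus the outcomes that leave little noise can be charged to outcomes with $N=j-2$, which are costly. At $\lambda=0.4$ we have $\ln(a^3/(1-a))<-0.09$. The right side of \eqref{eq:genie} is therefore at most
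\[
P(N=j-2)\Big[\tfrac19\Big(0.310+\tfrac{10}9\,0.144+\tfrac{100}{81}\,0.047\Big)-0.09\Big]\le0,
\]
since the first term in the bracket is less than $0.06$. Averaging over the active set gives $I(U;Y)\le0.4\,\E[1+V]$.

We also have $0\le Y\le Q+1+N$, $Q+2\le k-1$ and $k\ge3$. Using $\ln x\le x/4+0.387$,
\[
I(U;Y)\le H(Y\mid N)\le\E\ln(Q+2+N)\le\ln(1.1k-1)\le0.35k .
\]
By Lemma~\ref{lem:light}(i), the two bounds imply $I(U;Y)\le k\,\Gamma(\E[1+V]/k)$. Lemma~\ref{lem:short} gives the same for short intervals. So \eqref{eq:star} holds for all intervals with $b=0$ and $(c,\lambda)=(c_*,\lambda_*)$. This proves (a).

\subsection{Converse for heavy background traffic}

Let $K=1$, $r\ge0.99$ and $q=1-r$. Put $a=e^{-\Lambda}$. By Section~\ref{sec:three}, $\Gamma(q)=q\Lambda$ and $1/2\le a<0.59$, and $a\to1/2$ as $r\to1$. We verify \eqref{eq:star} with $c=0$ and $\lambda=\Lambda$. Write
\[
\Phi=I(U;Y)-\Lambda\E[1+V],\qquad \bar N=k-N\sim\Bin(k,q).
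\]
For integers $i$ and $y$, define
\[
g(i)=\min\Big\{\ln\frac a{1-a},\ \frac{a^{i+2}}{1-a}\Big\},\qquad b(y)=2\sum_{i\ge y+2}g(i).
\]
Both functions are nonnegative and nonincreasing, and $g(i-1)\le2g(i)$. By dominated convergence, $b(0)\to0$ as $r\to1$.

\noindent\textbf{Intervals with $r^k\ge3/4$:}
We first show that $\phi_{r,\Lambda}(\nu)\le g(\nu)$. By data processing and the inequality $2+Y-N'\ge1+V'$, it suffices to bound
\[
I(V';V'+N')-\Lambda\E[1+V'].
\]
The first bound in $g$ follows from \eqref{eq:geo}. For the second, let $S=V'\mathbf 1\{V'>\nu\}$. Given $S=0$, the input is a mode of spacing $\nu$, or is constant if $\nu=0$. Hence
\[
I(V';V'+N')\le H(S)+\Lambda\E[(1+V')\mathbf 1\{S=0\}].
\]
By Lemma~\ref{lem:dual}(ii) with $U=Y=S$, the quantity to be bounded is at most
\[
H(S)-\Lambda\E[(1+S)\mathbf 1\{S>0\}]\le\ln\Big(1+\sum_{v>\nu}a^{v+1}\Big)\le\frac{a^{\nu+2}}{1-a}.
\]

In a long interval with $N\ge j-1$, the $(j-1)$-th background packet arrives by slot $j-1+\bar N$. The number of later slots is thus $\nu\ge Q+2-\bar N$. Since $a^3<1-a$, \eqref{eq:genie} gives
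\[
\Phi\le\E g(Q+2-\bar N)\le g(Q+2)\,\E2^{\bar N}.
\]
This also holds for short intervals, where $\Phi\le0$ by Lemma~\ref{lem:short}. Moreover $Y\ge Q+1-\bar N$, so
\[
b(Y)-b(Q)\le2\sum_{i=Q+3-\bar N}^{Q+2}g(i)-2g(Q+2)\le2g(Q+2)\big(2^{\bar N}-2\big).
\]
The left side of \eqref{eq:star} is therefore at most $g(Q+2)(3\,\E2^{\bar N}-4)$. This is nonpositive, because $\E2^{\bar N}=(1+q)^k\le r^{-k}\le4/3$.

\noindent\textbf{Intervals with $r^k<3/4$:}
Let $P$ be the law of $Y_0=Q+1-\bar N$ on the integers, so that $Y=Y_0+V$. Its largest probability satisfies $\mu_k\le3/4$. Indeed, at the least $k$ in this case we have $r^k>1/2$, so $\mu_k=r^k$, and $\mu_k$ is nonincreasing in $k$. Put
\[
f(y)=\sum_{v\ge0}a^vP(y-v),\qquad\text{so that}\qquad\sum_{y\in\mathbb Z}f(y)=\frac1{1-a}.
\]

The encoder learns nothing about the interval until it has sent a packet in it. So a strategy either never sends, or has $V\ge1$ surely. If it never sends, then $Y=Y_0^+$, and $V=0$ whenever $Y\ge1$. Hence for $y\ge1$,
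\[
\sup_u\E_u\big[a^V\mathbf 1\{Y=y\}\big]\le\max\{P(y),\,f(y)-P(y)\}\le f(y)-a\min\{P(y),P(y-1)\}.
\]
For $y=0$ the supremum is at most $f(0)$. For $y<0$ it is zero, while $f(y)\ge a\min\{P(y+1),P(y)\}$. Since $P$ is unimodal,
\begin{equation}\label{eq:overlap}
\sum_{y\in\mathbb Z}\min\{P(y),P(y-1)\}=1-\mu_k .
\end{equation}
Lemma~\ref{lem:dual}(ii) now gives
\[
\Phi\le\ln\Big(\frac a{1-a}-a^2(1-\mu_k)\Big)\le\ln\Big(\frac a{1-a}-\frac1{16}\Big).
\]
The right side does not depend on $(Q,k)$, and it tends to $\ln(15/16)<0$ as $r\to1$. Also $\E b(Y)-b(Q)\le b(0)\to0$. So \eqref{eq:star} holds for all these intervals once $r$ exceeds an absolute constant $r_0<1$.

Lemma~\ref{lem:conv} gives $C\le q\Lambda$, which completes the proof of Theorem~\ref{thm:u}.\hfill$\square$

\section{Conclusion}\label{sec:con}

We determined the capacity of the backlogged FCFS covert queueing channel for all Bernoulli background traffic. The best schemes may combine dense probing with silence, so background traffic gives less protection than the formula of \cite{GK} indicates. Against one very active user, the covert pair can leak almost one bit for every slot of service that this user leaves free.

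The same formula is the capacity under stability alone when $r\le1/10$, and for one background user when $r$ is close to $1$. We conjecture that $C=C_b$ at the intermediate rates as well. There we have proved only $C_b\le C\le(1-r)\ln2$.

\appendices

\section{Proof of Lemma~\ref{lem:Gamma}}\label{app:Gamma}

For each $k$, the pairs (load, rate) of the modes of spacing $k$ form a compact subset of $[0,1+1/k]\times[0,\ln(k+1)/k]$. The union of these sets with the segment $[0,1]\times\{0\}$ is therefore compact, and so is its convex hull.

The largest rate in the hull at load at most $\ell$ is a concave nondecreasing function of $\ell$. It is attained on the boundary, hence on a supporting line, and so by a mixture of at most two points of the union. A point of the segment may be replaced by the silent mode. This function is thus $\Gamma$.

A supporting line of $\Gamma$ at $1-r>0$ gives $c_*$ and $\lambda_*$. The bound $\Gamma(\ell)\le\Lambda\ell$ follows from the definition of $\Lambda$. For the last claim, mix the given mode with the silent mode.

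\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

In (i), the right side exceeds the left by $D(P_Y\|R)\ge0$.

For (ii), let $w(y)$ be the supremum and let $\Sigma=\sum_yw(y)$. By Jensen's inequality, $w(y)\ge P_u(y)\exp(-\lambda\E_u[\kappa\mid Y=y])$. So $R=w/\Sigma$ satisfies $D(P_u\|R)\le\ln\Sigma+\lambda\E_u\kappa$, and (i) applies.

For (iii), let $P$ be the law of $N_k$. Put $w(y)=\max_{x\ge0}a^xP(y-x)$ and $\Sigma=\sum_yw(y)$. Then
\[
w(y)=\max\{P(y),aw(y-1)\}\le P(y)+aw(y-1)-a\min\{P(y),P(y-1)\}.
\]
Summing and using the identity \eqref{eq:overlap} for unimodal laws gives $\Sigma\le1+a\mu_k/(1-a)$. At $a=1/(1+\sqrt{\mu_k})$ this says $a\Sigma\le1$. Now apply (ii) with $\kappa=1+X$.

\section{The spacings $k\ne2$ at $r=1/2$}\label{app:half}

Let $P_x$ be the law of $x+\Bin(k,1/2)$. By Lemma~\ref{lem:dual}(i), $\Lambda_k\le\max_xD(P_x\|R)/(1+x)$. For $k\le5$ we take $R=\sum_x\pi_xP_x$, with the following weights.
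\[
\begin{array}{c|l|l}
k&(\pi_0,\dots,\pi_k)&\text{upper bounds on }D(P_x\|R)/(1+x),\ x=0,\dots,k\\\hline
1&(.62,\ .38)&.240,\ .242\\
3&(.725,\ 0,\ 0,\ .275)&.282,\ .230,\ .275,\ .283\\
4&(.74,\ 0,\ 0,\ .11,\ .15)&.256,\ .210,\ .270,\ .272,\ .277\\
5&(.75,\ 0,\ 0,\ .05,\ .12,\ .08)&.242,\ .194,\ .259,\ .271,\ .255,\ .270
\end{array}
\]

For $k\ge6$, data processing gives $I(X;X+N_k)\le I(X;X+N_6)$. It is thus enough to treat the noise $N_6$ with all inputs $x\ge0$. Take
\[
64R(y)=\begin{cases}0.74\binom6y,&0\le y\le4,\\[2pt] 5.41\,e^{-0.285(y-5)},&y\ge5.\end{cases}
\]
The total mass is at most $(42.18+21.816)/64<1$. For $x=0,\dots,4$, the ratios $D(P_x\|R)/(1+x)$ are at most $.257$, $.183$, $.238$, $.273$ and $.284$. For $x\ge5$,
\[
D(P_x\|R)=\frac1{64}\sum_z\binom6z\ln\binom6z-\ln5.41+0.285(x-2)<0.284+0.285x,
\]
because the first term is $2.5415\ldots$ and $\ln5.41=1.6882\ldots$. Hence $\Lambda_k\le0.285$ for all $k\ne2$.

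\section{Proof of Lemma~\ref{lem:light}}\label{app:light}

(i) Take $k=2$ and the input law $(\frac12,\frac14,\frac14)$, which has load $7/8$. Let $Y=X+N_2$. Define laws $\pi(\cdot\mid y)$ on $\{0,1,2\}$ by
\[
(1,0,0),\qquad\tfrac17(2,5,0),\qquad\tfrac1{31}(1,5,25),\qquad\tfrac1{100}(1,9,90)
\]
for $y=0$, $y=1$, $y=2$ and $y\ge3$, respectively. Then $H(X\mid Y)\le\E d(N_2)$, where $d(z)=-\E\ln\pi(X\mid X+z)$. Direct evaluation gives $d(0)<0.138$, $d(1)<1.109$, $d(2)<2.346$, and $d(z)<2.931$ for $z\ge3$. So for all $z$,
\[
d(z)\le0.138+0.971z+0.27\binom z2 .
\]
The variable $N_2$ is a sum of independent Bernoulli variables with total mean at most $0.2$, so $\E\binom{N_2}2\le0.02$. Hence
\[
I(X;Y)\ge\tfrac32\ln2-0.3376>0.7 .
\]
This gives $\Gamma(7/8)\ge0.35$, and (i) follows from Lemma~\ref{lem:Gamma}.

(ii) Here $a=e^{-0.4}$ and $a/(1-a)<2.0333$. Let $H_\nu$ be the entropy of $N'\sim\Bin(\nu,0.1)$. Let $h_\nu=h(\nu/(\nu+9))$ be its entropy conditioned on $N'\le1$. The law $P_v$ of $(v+N'-1)^+$ has entropy $H_\nu$ if $v\ge1$, and $H_\nu-P_0(0)h_\nu$ if $v=0$.

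Let $R(0)=e^{h_\nu}/\Sigma$ and $R(y)=a^y/\Sigma$ for $y\ge1$, where $\Sigma=e^{h_\nu}+a/(1-a)$. For every $v$,
\[
D(P_v\|R)-0.4\,\E_vY=\ln\Sigma-H(P_v)-P_v(0)h_\nu\le\ln\Sigma-H_\nu .
\]
Consequently
\begin{equation}\label{eq:phi}
\phi(\nu)\le\ln(e^{h_\nu}+2.0333)-H_\nu+0.04\nu-0.8 .
\end{equation}
The first four cases are as follows.
\[
\begin{array}{c|cccc}
\nu&0&1&2&3\\\hline
h_\nu&0&.32508&.47414&.56234\\
H_\nu&0&.32508&.52540&.67862\\
\text{upper bound on }\phi(\nu)&.310&.144&.047&-.026
\end{array}
\]

For $4\le\nu\le10$, using $h_\nu\le\ln2$ in \eqref{eq:phi} gives $\phi(\nu)\le0.595+0.04\nu-H_\nu$. The sequence $H_\nu$ is concave. Indeed, $H_{\nu+1}-H_\nu$ is the mutual information between one summand and a sum of $\nu+1$ summands, which is nonincreasing by data processing. So it suffices to check the endpoints, where $H_4>0.80$ and $H_{10}>1.05$.

For $\nu\ge11$, data processing and $2+Y-N'\ge1+V'$ reduce the problem to the additive channel with cost $1+V'$ and noise law $P=\Bin(11,0.1)$. The sequence $P(z)a^{-z}$ is largest at $z=1$, because $P(1)/P(0)=11/9>a$ and all later ratios are at most $5/9<a$. Thus
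\[
\sum_y\max_{v\ge0}a^vP(y-v)=P(0)+\frac{P(1)}{1-a}<1.478<e^{0.4}.
\]
Lemma~\ref{lem:dual}(ii) gives $\phi(\nu)\le0$.

\section{Failure of joint concavity}\label{app:concave}

Lemma~8 of \cite{GK} states that $\tilde I$ is concave in the pair $(\gamma,1/k)$. It would imply
\[
\tfrac14\tilde I(\gamma,1)+\tfrac34\tilde I(0,\tfrac13)\le\tilde I(\tfrac\gamma4,\tfrac12).
\]
At $r=1/2$, spacing $1$ gives an erasure channel with erasure probability $1/2$. The left side is then $h(\gamma)/8\ge\frac18\gamma\ln(1/\gamma)$.

On the right, $k=2$ and $\E X=\gamma/2$. Apply Lemma~\ref{lem:dual}(i) with $R=(1-\gamma)P_0+\gamma\,\mathrm{Unif}\{0,\dots,4\}$. The divergences for $x=0,1,2$ are at most $O(\gamma)$, $\frac14\ln(1/\gamma)+O(1)$ and $\frac34\ln(1/\gamma)+O(1)$. Since $\frac14P(X=1)+\frac34P(X=2)\le\frac38\E X$, the right side is at most $\frac3{32}\gamma\ln(1/\gamma)+O(\gamma)$. The inequality therefore fails for small $\gamma>0$.

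\end{document}
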